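\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\botoplus}{\overset{\bot}{\oplus}}

\def\F{\mathbb{F}}
\def\calL{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Products of involutions in symplectic groups over finite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

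\begin{document}

\maketitle

\begin{abstract}
Let $s$ be a symplectic form of dimension $n>2$ over a finite field $\F$ of odd characteristic.
A theorem of de Seguins Pazzis states that every element of $\Sp(s)$ is a product of five involutions,
and of four if $4$ divides $n$ and $(n,|\F|) \neq (4,3)$.

We give a short and elementary proof, based on a block $LU$ factorization.
It also yields a stronger result: four involutions are enough as soon as $|\F|>3$ or $n \geq 8$, whatever the residue of $n$ modulo $4$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

By an involution of a group we mean an element whose square is the identity, and a product of $k$ involutions is said to be \textbf{$k$-reflectional}.
Given a symplectic space $(V,s)$ of dimension $n>2$ over a field $\F$, we ask for a small $k$ such that all the elements of $\Sp(s)$ are $k$-reflectional.
In characteristic $2$ one can take $k=2$ \cite{Gow}, so \emph{all our fields have characteristic other than $2$}.

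The value $k=4$ was obtained by de la Cruz \cite{dLC} over the complex numbers, by Awa and de la Cruz \cite{Awa} over the reals for $n=4$,
and by Ellers and Villa \cite{EllersVilla} when $4$ divides $n$ and $-1$ is a square in $\F$.
De Seguins Pazzis then dealt with all infinite fields \cite{dSPI}, where he obtained $k=4$ if $4$ divides $n$ and $k=5$ otherwise,
and with all finite fields \cite{dSPII}:

\begin{theo}[de Seguins Pazzis]\label{theo:dSP}
Assume that $\F$ is finite and $n>2$, and let $u \in \Sp(s)$.
\begin{enumerate}[(a)]
\item If $n \equiv 0 \pmod 4$ and $(n,|\F|) \neq (4,3)$, then $u$ is $4$-reflectional.
\item If $n \equiv 2 \pmod 4$, then $u$ is $5$-reflectional.
\item If $(n,|\F|)=(4,3)$, then $u$ is $5$-reflectional.
\end{enumerate}
\end{theo}

The proof in \cite{dSPII} is long. It combines Wall's conjugacy invariants, Nielsen's description of the $2$-reflectional elements,
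the space-pullback technique of \cite{dSPI}, several algebraic models built on field extensions, and an induction on the dimension for point (b).
The proof below uses none of these.

\subsection{Main result, and structure of the article}

We prove the following statement, which contains all three points of Theorem \ref{theo:dSP}.

\begin{theo}[Main theorem]\label{theo:main}
Let $(V,s)$ be a symplectic space of dimension $n>2$ over a finite field $\F$ of odd characteristic, and let $u \in \Sp(s)$.
\begin{enumerate}[(a)]
\item If $|\F|>3$ or $n \geq 8$, then $u$ is $4$-reflectional.
\item If $|\F|=3$ and $n \in \{4,6\}$, then $u$ is $5$-reflectional.
\end{enumerate}
\end{theo}

For $n \equiv 2 \pmod 4$, this lowers the bound of Theorem \ref{theo:dSP} from five to four, except for $\Sp_6(\F_3)$.
We do not decide whether four involutions suffice in that group. They do not suffice in $\Sp_4(\F_3)$ \cite[Section 7.3]{dSPI}.

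Here is the idea. After discarding some $2$-reflectional summands, we write $\pm u$ as a lower block-unitriangular matrix times an upper one,
and we insert a block-diagonal matrix and its inverse between the two:
\begin{equation}\label{eq:idea}
\begin{bmatrix} I & 0 \\ C & I \end{bmatrix}\begin{bmatrix} I & B \\ 0 & I \end{bmatrix}
=\begin{bmatrix} D & 0 \\ CD & (D^T)^{-1} \end{bmatrix}\begin{bmatrix} D^{-1} & D^{-1}B \\ 0 & D^T \end{bmatrix}.
\end{equation}
We are free to choose $D$. If no two eigenvalues of $D$ have product $1$, each factor on the right is conjugate to its block-diagonal part.
If moreover $D=X \oplus X$, these parts are $2$-reflectional. When $n/2$ is odd we use $D=X \oplus X \oplus I_1$ instead,
which only requires an isotropic vector for each of $B$ and $C$.

Several ingredients come from earlier work.
Absorbing the unipotent factors of a Gauss decomposition is the method of Sourour \cite{Sourour} and of Ellers and Gordeev \cite{EllersGordeev}
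for products of conjugacy classes. The term ``strictly hyperbolic'' is taken from a related theorem of Nielsen on symplectic groups (stated in \cite[Section 2.3]{LWZ}).
For $D=\kappa I$ with $\kappa^2=-1$, both factors in \eqref{eq:idea} have square $-I$, as in the argument of Ellers and Villa.
The factorization on the left of \eqref{eq:idea} is a matrix form of the decomposition into two unipotent elements of index $2$ from \cite{dSPU2},
and the Lagrangian of Lemma \ref{lemma:regular} appears in \cite[Corollary 3.3]{dSPI}.
Attaching one exceptional cell to the regular part is an idea from \cite{dSPII}, and so are the two devices in the proof of Lemma \ref{lemma:plane}.
Our contribution is to see that \eqref{eq:idea} settles nearly all cases at once, including those where $n/2$ is odd.

We reprove everything that we borrow. Apart from basic linear algebra, we only use that over a finite field of odd characteristic
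a quadratic form in at least three variables has a nonzero isotropic vector, and nondegenerate quadratic forms are classified by dimension and discriminant.

The article is organized as follows.
\begin{itemize}
\item Section \ref{section:matrices} collects facts on symplectic matrices, and Section \ref{section:cells} gives the $LU$ factorization.
\item Section \ref{section:key} contains the main argument. Nothing more is needed for $|\F|>3$.
\item Section \ref{section:F3} handles three small configurations over $\F_3$, and Section \ref{section:final} concludes.
\item For completeness, the appendix proves the classical orthogonal splitting that is recalled in Section \ref{section:cells}.
\end{itemize}

\section{A review of symplectic matrices}\label{section:matrices}

\subsection{Basic considerations}

Matrices are taken in symplectic bases, in which the Gram matrix of $s$ is $K=\left[\begin{smallmatrix} 0 & I_m \\ -I_m & 0 \end{smallmatrix}\right]$.
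We call $m=n/2$ the \textbf{size} of an element of $\Sp(s)$.
We write $u \simeq v$ when $u$ and $v$ have the same matrix in suitable symplectic bases, and $u \botoplus v$ for an orthogonal direct sum.
For $k \geq 1$, the class of $k$-reflectional transformations is stable under $\simeq$, under $u \mapsto -u$ and under orthogonal direct sums,
and it is contained in the class of $(k+1)$-reflectional ones.

For $A$ invertible and $B,C$ symmetric, we put $A^\sharp:=(A^T)^{-1}$ and consider the symplectic matrices
$$M(A):=\begin{bmatrix} A & 0 \\ 0 & A^\sharp \end{bmatrix}, \qquad
L(C):=\begin{bmatrix} I & 0 \\ C & I \end{bmatrix}, \qquad
U(B):=\begin{bmatrix} I & B \\ 0 & I \end{bmatrix}.$$
The map $M$ is a group homomorphism, and $M(A \oplus A') \simeq M(A) \botoplus M(A')$.

A symplectic matrix $u=\left[\begin{smallmatrix} A & * \\ C & * \end{smallmatrix}\right]$ is said to have \textbf{first column} $[A;C]$.
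Then $A^TC$ is symmetric. The following rules are immediate.
\begin{enumerate}[(R1)]
\item If $u$ and $v$ have the same first column, then $u=v\,U(B)$ for some symmetric $B$, because $v^{-1}u$ fixes the first $m$ basis vectors.
In particular, if $u$ has first column $[I;C]$, then $u=L(C)U(B)$.
\item For $S$ symmetric, $U(S)\,u\,U(S)^{-1}$ has first column $[A+SC;C]$.
If $C$ is invertible, then $AC^{-1}$ is symmetric, so $u$ has a conjugate with first column $[0;C]$.
\item For $G$ invertible, $M(G)^{-1}u\,M(G)$ has first column $[G^{-1}AG;G^TCG]$.
\end{enumerate}

\subsection{Some $2$-reflectional elements}

\begin{lemma}\label{lemma:double}
If $v' \simeq v^{-1}$, then $v \botoplus v'$ is $2$-reflectional. In particular, $M(X \oplus X)$ is $2$-reflectional for every invertible matrix $X$.
\end{lemma}

\begin{proof}
The transformation $v \botoplus v^{-1}$ is the product of the symplectic involutions $(x,y) \mapsto (y,x)$ and $(x,y) \mapsto (v^{-1}y,vx)$.
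Next, $K^{-1}M(X)K=M(X^\sharp)$ and $X^\sharp$ is similar to $X^{-1}$, so $M(X) \simeq M(X)^{-1}$.
\end{proof}

\subsection{Absorbing unipotent factors}

\begin{Def}
An invertible matrix $X$ is \textbf{strictly hyperbolic} when $X$ and $X^{-1}$ have no common eigenvalue in an algebraic closure of $\F$.
In that case $X^{-1}$, $X^T$ and $X \oplus X$ are also strictly hyperbolic.
\end{Def}

\begin{lemma}[Absorption lemma]\label{lemma:absorb}
Let $D \in \GL_m(\F)$, and let $B,C$ be symmetric $m \times m$ matrices. Assume that one of the following holds:
\begin{enumerate}[(i)]
\item $D$ is strictly hyperbolic;
\item $D=X \oplus I_1$ with $X$ strictly hyperbolic, and $B_{m,m}=C_{m,m}=0$.
\end{enumerate}
Then $M(D)U(B) \simeq M(D) \simeq L(C)M(D)$.
\end{lemma}

\begin{proof}
For $S$ symmetric we have
$$U(S)M(D)U(S)^{-1}=M(D)\,U(\Phi_D(S)), \quad \text{where } \Phi_D(S):=D^{-1}SD^\sharp-S.$$
So we have to show that $B$ is in the range of the endomorphism $\Phi_D$ of the space of symmetric matrices.
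In case (i), $\Phi_D(S)=0$ means $DS=SD^\sharp$, which forces $S=0$ since $D$ and $D^\sharp$ have no common eigenvalue. Hence $\Phi_D$ is bijective.
In case (ii),
$$\Phi_D\begin{bmatrix} S' & z \\ z^T & c \end{bmatrix}=\begin{bmatrix} \Phi_X(S') & (X^{-1}-I)z \\ z^T(X^\sharp-I) & 0 \end{bmatrix},$$
and both $\Phi_X$ and $X^{-1}-I$ are bijective. Thus $M(D)U(B) \simeq M(D)$ in both cases.
Likewise $M(D^T)U(C) \simeq M(D^T)$, and transposing gives $L(C)M(D) \simeq M(D)$.
\end{proof}

\begin{lemma}\label{lemma:exist}
Over $\F_3$, a matrix whose characteristic polynomial is $t^2\pm t-1$ or an irreducible cubic is strictly hyperbolic.
Moreover, $\GL_k(\F)$ contains a strictly hyperbolic matrix if $|\F|>3$ and $k \geq 1$, or if $|\F|=3$ and $k \geq 2$.
\end{lemma}

\begin{proof}
The polynomials in the first statement are irreducible. If one of them had two roots with product $1$, then inversion would permute its roots without fixed point,
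so it would have even degree and constant term $1$. This is not the case.

If $|\F|>3$, take $\lambda I_k$ with $\lambda \notin \{0,1,-1\}$. If $|\F|=3$, write $k$ as a sum of $2$'s and $3$'s and take
a direct sum of companion matrices of $t^2-t-1$ and $t^3-t-1$. A root of the former is not inverse to a root of the latter, as their degrees over $\F_3$ differ.
\end{proof}

\section{Regular transformations and exceptional cells}\label{section:cells}

\begin{Def}
A symplectic transformation is \textbf{regular} when it is an orthogonal direct sum of cyclic ones (that is, of transformations with a cyclic vector).
It is an \textbf{exceptional cell} of \textbf{sign} $\eta=\pm 1$ when it is represented by $\eta M(J)$, where $J$ is a unipotent Jordan block of odd size.
\end{Def}

The next result is classical. It is a small part of \cite{Wall}, and a direct proof is given in the appendix.

\begin{prop}\label{prop:split}
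Every symplectic transformation is the orthogonal direct sum of a regular transformation and of exceptional cells (either part may be absent).
\end{prop}

\begin{lemma}\label{lemma:regular}
A regular transformation $u$ has first column $[0;C]$ in some symplectic basis, with $C$ symmetric and invertible.
Moreover, for each $\eta=\pm 1$ we have $\eta u \simeq L(\eta C)U(B)$ for some symmetric $B$.
\end{lemma}

\begin{proof}
For the first statement we may assume that $u$ has a cyclic vector $x$. Let $m$ be the size of $u$ and put $h:=u+u^{-1}$.
Every $f \in \F[h]$ is $s$-selfadjoint, so $s(x,fx)=0$. Hence $\F[h]x$ is totally singular, and so is its subspace
$$\calL:=\Vect(x,hx,\dots,h^{m-1}x).$$
The space $\calL+u\calL$ contains $x$ and $ux$, as well as $u^jx+u^{-j}x$ and $u^{j+1}x+u^{1-j}x$ for $0<j<m$.
By induction it contains $u^ix$ for $-m<i \leq m$, and these vectors form a basis.
Therefore $\calL$ and $u\calL$ are complementary Lagrangians. In a symplectic basis adapted to them,
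$u$ has first column $[0;C]$ with $C$ invertible, and $C$ is the Gram matrix of $(y,z) \mapsto s(y,uz)$ on $\calL$.
This form is symmetric because $s(y,uz)-s(z,uy)=s(y,hz)=0$.

Finally, conjugating $\eta u$ by $U(\eta C^{-1})$ gives the first column $[I;\eta C]$, and (R1) applies.
\end{proof}

\begin{lemma}\label{lemma:exceptional}
An exceptional cell $e$ of sign $\eta$ and size $d$ is $2$-reflectional. Moreover $\eta e \simeq L(C)U(B)$ for some symmetric $B$ and $C$, with $C \neq 0$ if $d>1$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_d$ be a basis of $\F^d$, and let $W_1$ and $W_2$ be spanned by the $w_i$ with $i$ odd and with $i$ even, respectively.
With respect to $W_1 \oplus W_2$, the shift $w_i \mapsto w_{i-1}$ (where $w_0=0$) has a matrix
$\left[\begin{smallmatrix} 0 & Q \\ P & 0 \end{smallmatrix}\right]$. Put
$$J:=\begin{bmatrix} I & Q \\ P & I+PQ \end{bmatrix}=\begin{bmatrix} I & 0 \\ P & -I \end{bmatrix}\begin{bmatrix} I & Q \\ 0 & -I \end{bmatrix},
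\quad \text{so that} \quad J^\sharp=\begin{bmatrix} * & -P^T \\ -Q^T & I \end{bmatrix}.$$
The map $J-I$ sends $w_i$ to $w_{i-1}$ if $i$ is odd and to $w_{i-1}+w_{i-2}$ if $i$ is even.
So $J$ is similar to a unipotent Jordan block, and $\eta e \simeq M(J)$.
The two displayed factors of $J$ are involutions, hence $e$ is $2$-reflectional.

Write $W_1 \oplus W_2 \oplus W_1' \oplus W_2'$ for the space on which $M(J)$ acts, with $W_i'$ dual to $W_i$.
Then $M(J)-I$ maps $W_1$ into $W_2$ and $W_2'$ into $W_1'$. In a symplectic basis adapted to the complementary Lagrangians
$W_1 \oplus W_2'$ and $W_2 \oplus W_1'$, the first column of $M(J)$ is therefore of the form $[I;C]$, and (R1) applies.
If $d>1$, then $Jw_3 \neq w_3$, so $C \neq 0$.
\end{proof}

Since $L(C)U(B) \botoplus L(C')U(B') \simeq L(C \oplus C')U(B \oplus B')$, these two lemmas give:

\begin{lemma}\label{lemma:attach}
Let $v$ be regular of size $r$, and let $e$ be an exceptional cell of sign $\eta$ and size $d$.
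Then $\eta\,(v \botoplus e) \simeq L(C)U(B)$ for some symmetric $B$ and $C$, with $\rk C>r$ if $d>1$.
\end{lemma}

\section{The key factorization}\label{section:key}

\begin{prop}\label{prop:key}
Assume that $\F$ is finite. Let $u=L(C)U(B)$ have size $m$, where $m \geq 2$ if $|\F|>3$ and $m \geq 4$ if $|\F|=3$.
If $m$ is even or $\rk C \geq 3$, then $u$ is $4$-reflectional.
\end{prop}

\begin{proof}
Suppose first that $m$ is odd, so that $\rk C \geq 3$. We reduce to the case $B_{m,m}=C_{m,m}=0$.
As $m \geq 3$, there is a vector $y \neq 0$ with $y^TBy=0$. As $\rk C \geq 3$, there is a $C$-isotropic vector $x_0$ with $Cx_0 \neq 0$.
For every $z$ outside the hyperplane $\{z : x_0^TCz=0\}$, some vector $z+\alpha x_0$ is $C$-isotropic.
Hence the $C$-isotropic vectors span $\F^m$, and one of them, say $x$, satisfies $y^Tx=1$.
Let the columns of $G$ consist of a basis of $\Ker y^T$ followed by $x$. The last row of $G^{-1}$ is then $y^T$, and
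$$M(G)^{-1}u\,M(G)=L(G^TCG)\,U(G^{-1}BG^\sharp).$$
The $(m,m)$ entries of $G^TCG$ and $G^{-1}BG^\sharp$ are $x^TCx=0$ and $y^TBy=0$, as required.

Now let $m$ have either parity. Lemma \ref{lemma:exist} provides a strictly hyperbolic $X \in \GL_{\lfloor m/2 \rfloor}(\F)$.
Put $D:=X \oplus X$ if $m$ is even and $D:=X \oplus X \oplus I_1$ if $m$ is odd. Then
$$u=\bigl(L(C)M(D)\bigr)\,\bigl(M(D^{-1})U(B)\bigr).$$
By Lemma \ref{lemma:absorb} the two factors are conjugate to $M(D)$ and $M(D^{-1})$, and by Lemma \ref{lemma:double} these are $2$-reflectional.
\end{proof}

\section{Small dimensions over $\F_3$}\label{section:F3}

In this section $\F=\F_3$, and $\id_2$ is the identity of a symplectic plane.

\subsection{Preliminary work}

\begin{lemma}\label{lemma:cyclic}
If $X \in \GL_m(\F_3)$ is cyclic, with $m \geq 2$, then $M(X)$ is $3$-reflectional.
\end{lemma}

\begin{proof}
We may assume that $X$ is a companion matrix, with $1$'s on the subdiagonal. Its upper right entry $c$ equals $\pm 1$.
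Let $R_k$ be the involution that reverses the standard basis of $\F^k$. Then, for some column $z$,
$$R_mX=\begin{bmatrix} R_{m-1} & z \\ 0 & c \end{bmatrix}=\begin{bmatrix} -cI & z \\ 0 & c \end{bmatrix}\begin{bmatrix} -cR_{m-1} & 0 \\ 0 & 1 \end{bmatrix},$$
and the last two matrices are involutions.
\end{proof}

Let $X_0$ be the companion matrix of $p:=t^2-t-1$, and set
$$\Omega:=\{\omega \in \Sp_4(\F_3) : \omega^4=-I\}.$$
This set is stable under $\omega \mapsto -\omega$ and $\omega \mapsto \omega^{-1}$.
If $w$ is a symplectic transformation of a plane with $w^2=-\id_2$, then the map
$$\omega_w : (x,y) \longmapsto (y,wx),$$
defined on the orthogonal sum of two copies of that plane, belongs to $\Omega$.

\begin{lemma}\label{lemma:Omega}
The set $\Omega$ is the conjugacy class of $M(X_0)$. In particular, its elements are $3$-reflectional.
\end{lemma}

\begin{proof}
We have $t^4+1=pq$, where $q:=t^2+t-1$ is prime to $p$. So $X_0^4=-I$ and $M(X_0) \in \Omega$.
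Let $\omega \in \Omega$. The adjoint of $p(\omega)$ is $p(\omega^{-1})=-\omega^{-2}q(\omega)$, whence
$(\Ker p(\omega))^\bot=\im q(\omega)=\Ker p(\omega)$. Thus $\Ker p(\omega)$ is a Lagrangian, and so is $\Ker q(\omega)$ by symmetry.
They are complementary and stable under $\omega$, which acts on the first one with characteristic polynomial $p$. Hence $\omega \simeq M(X_0)$,
and Lemma \ref{lemma:cyclic} applies.
\end{proof}

\subsection{Pairing with exceptional cells of size $1$}

\begin{lemma}\label{lemma:eight}
Let $v_1=\pm L(C)U(B) \in \Sp_4(\F_3)$, and let $v_2=(\varepsilon \id_2) \botoplus (\varepsilon' \id_2)$ with $\varepsilon,\varepsilon' \in \{\pm 1\}$.
Then $v_1 \botoplus v_2$ is $4$-reflectional.
\end{lemma}

\begin{proof}
Each $v_i$ is a product $\omega_i\omega_i'$ of two elements of $\Omega$.
For $v_1$, write $v_1=\pm\bigl(L(C)M(X_0)\bigr)\bigl(M(X_0^{-1})U(B)\bigr)$ and use Lemma \ref{lemma:absorb}.
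For $v_2$, take $w$ with $w^2=-\id_2$ and write $v_2=(v_2\omega_w)\,\omega_w^{-1}$; here $v_2\omega_w \in \Omega$ because its square is $\varepsilon\varepsilon'(w \botoplus w)$.
By Lemmas \ref{lemma:Omega} and \ref{lemma:double}, both $\omega_1 \botoplus \omega_2$ and $\omega_1' \botoplus \omega_2'$ are $2$-reflectional.
\end{proof}

\begin{lemma}\label{lemma:plane}
For every $v \in \Sp_2(\F_3)$, the transformation $v \botoplus (\pm \id_2)$ is $5$-reflectional.
\end{lemma}

\begin{proof}
Since we can multiply by any involution $(\pm\id_2) \botoplus (\pm \id_2)$, it is enough to show that $v \botoplus \id_2$ is $4$-reflectional when $\tr v \in \{0,2\}$.

If $\tr v=0$, then $v^2=-\id_2$. The product of the involution $(x,y) \mapsto (y,x)$ with $v \botoplus \id_2$ is $\omega_v$, which is $3$-reflectional by Lemma \ref{lemma:Omega}.

If $\tr v=2$, then $v$ is unipotent. Put $H:=\left[\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right]$. For some $b \in \F_3$,
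$$v \botoplus \id_2 \simeq U(\diag(b,0))=U(H')\,U(-H), \quad \text{where } H':=H+\diag(b,0).$$
Both $H'$ and $-H$ are congruent to $H$, so both factors are conjugate to $U(H)$.
The involution $M(\diag(1,-1))$ conjugates $U(H)$ to its inverse, so $U(H)$ is $2$-reflectional.
\end{proof}

\subsection{The regular case}

\begin{lemma}\label{lemma:smallregular}
Over $\F_3$, every regular transformation $u$ of size $m \in \{2,3\}$ is $5$-reflectional.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:regular} we may assume that $u$ has first column $[0;C]$ with $C$ symmetric and invertible, and by (R3) we may replace $C$ with any congruent matrix.
We will exhibit a symmetric matrix $S$ and a matrix $Y=Y^\sharp$, which is a product of two involutions of $\GL_m(\F_3)$, such that
$$N:=SY-YS \text{ is invertible} \quad \text{and} \quad Z:=N^{-1}C \text{ is cyclic and strictly hyperbolic.}$$
This will be enough. Indeed, $L(S)M(Y)L(S)^{-1}$ is $2$-reflectional and has first column $[Y;N]$, so by (R2) it has a conjugate $v$ with first column $[0;N]$.
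Then $vM(Z)$ has the same first column as $u$, whence $u=v\,M(Z)U(B)$ by (R1). Finally, $M(Z)U(B)$ is $3$-reflectional by Lemmas \ref{lemma:absorb} and \ref{lemma:cyclic}.

\vskip 2mm
\noindent \textbf{Case 1: $m=2$.} Take
$$Y:=\begin{bmatrix} 0 & -1 \\ 1 & 0 \end{bmatrix}=\begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}\begin{bmatrix} 1 & 0 \\ 0 & -1 \end{bmatrix},
\quad S:=\begin{bmatrix} a & b \\ b & 0 \end{bmatrix}, \quad \text{so that} \quad N=\begin{bmatrix} 2b & -a \\ -a & -2b \end{bmatrix}.$$
Thus $N$ can be either of $N_1:=\left[\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right]$ and $N_2:=\left[\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right]$.
As $\det N_1=-1$ and $\det N_2=1$, we may assume that $C$ is one of these two matrices, and we let $N$ be the other one.
Then $Z$ or $Z^{-1}$ equals $N_1^{-1}N_2=\left[\begin{smallmatrix} 1 & 1 \\ -1 & 1 \end{smallmatrix}\right]$, whose characteristic polynomial is $t^2+t-1$.

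\vskip 2mm
\noindent \textbf{Case 2: $m=3$.} We may assume that $C=\pm I_3$. Take
$$Y:=\begin{bmatrix} 0 & 0 & 1 \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{bmatrix}, \quad
S:=\begin{bmatrix} 1 & 1 & 0 \\ 1 & -1 & 0 \\ 0 & 0 & 0 \end{bmatrix}, \quad \text{so that} \quad
N=\begin{bmatrix} 1 & 0 & 1 \\ 1 & -1 & 1 \\ -1 & 1 & 0 \end{bmatrix}.$$
The $3$-cycle $Y$ is a product of two transpositions. The characteristic polynomial $t^3-t+1$ of $N$ is irreducible, and hence so is that of $Z=\pm N^{-1}$.

\vskip 2mm
In both cases $Z$ has an irreducible characteristic polynomial, so it is cyclic, and it is strictly hyperbolic by Lemma \ref{lemma:exist}.
\end{proof}

\section{Completing the proof}\label{section:final}

We now prove Theorem \ref{theo:main}. Let $u \in \Sp(s)$ have size $m \geq 2$, and use Proposition \ref{prop:split} to write
$$u=v \botoplus e_1 \botoplus \cdots \botoplus e_\ell,$$
where $v$ is regular of size $r$, and the $e_i$ are exceptional cells of odd sizes $d_1 \geq \cdots \geq d_\ell$.
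The $e_i$ are $2$-reflectional by Lemma \ref{lemma:exceptional}. So we may assume that $r \geq 1$, and
it is enough to obtain the required bound for the sum of $v$ and some of the $e_i$.
Put $m_0:=2$ if $|\F|>3$, and $m_0:=4$ if $|\F|=3$.

\vskip 2mm
\noindent \textbf{Case 1: $r \geq m_0$.} \\
By Lemma \ref{lemma:regular}, $v \simeq L(C)U(B)$ with $\rk C=r$. As $r$ is even or at least $3$, Proposition \ref{prop:key} shows that $v$ is $4$-reflectional.

\vskip 2mm
\noindent \textbf{Case 2: $r<m_0$, $\ell \geq 1$ and $r+d_1 \geq m_0$.} \\
By Lemma \ref{lemma:attach}, $\pm(v \botoplus e_1) \simeq L(C)U(B)$. If $r$ is odd, the size $r+d_1$ is even.
Otherwise $r=2$ and $m_0=4$, so $d_1>1$ and $\rk C \geq 3$. Either way, $v \botoplus e_1$ is $4$-reflectional by Proposition \ref{prop:key}.

\vskip 2mm
If $|\F|>3$, one of these two cases holds and we are done. Assume now that $|\F|=3$ and that neither holds.
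Then either $\ell=0$ and $r \leq 3$, or $r \leq 2$ and every $e_i$ equals $\pm \id_2$.

\vskip 2mm
\noindent \textbf{Case 3: $m \geq 4$.} \\
Here $r \leq 2$ and $\ell \geq 4-r$. Put $v_1:=v$ if $r=2$, and $v_1:=v \botoplus e_1$ if $r=1$, and let $v_2$ be the sum of two of the remaining cells.
By Lemma \ref{lemma:regular} or \ref{lemma:attach}, $\pm v_1 \simeq L(C)U(B)$. So $v_1 \botoplus v_2$ is $4$-reflectional by Lemma \ref{lemma:eight}.

\vskip 2mm
\noindent \textbf{Case 4: $m \in \{2,3\}$.} \\
If $r \geq 2$, then $v$ is $5$-reflectional by Lemma \ref{lemma:smallregular}. If $r=1$, then $v \botoplus e_1$ is $5$-reflectional by Lemma \ref{lemma:plane}.

\vskip 2mm
This proves Theorem \ref{theo:main}, and with it Theorem \ref{theo:dSP}. \hfill $\square$

\begin{Rem}
When $m$ is even, one of $v$ and $v \botoplus e_1$ has even size, and the even case of Proposition \ref{prop:key} does not use the finiteness of $\F$.
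So the same argument gives the bound $4$ of \cite{dSPI} for infinite fields and dimensions that are multiples of $4$.
\end{Rem}

\appendix

\section{A proof of the orthogonal splitting}

We prove Proposition \ref{prop:split} by the standard argument. Let $u \in \Sp(s)$, with $V \neq \{0\}$.
By induction on the dimension, it suffices to find a nonzero, nondegenerate, $u$-stable subspace on which $u$ is cyclic or is an exceptional cell.

Put $h:=u+u^{-1}$ and $a:=u-u^{-1}$. Then $h$ is selfadjoint, $a$ is skew-selfadjoint, $a^2=h^2-4\id$ and $\F[u]=\F[h]+a\F[h]$.
The primary components of $h$ are $u$-stable and pairwise orthogonal, so we may assume that $h$ has minimal polynomial $\pi^k$ with $\pi$ irreducible.

\vskip 2mm
\noindent \textbf{Case 1: $\pi \neq t\pm 2$.} \\
Then $a$ is invertible, so the symmetric form $(x,y) \mapsto s(x,a\,\pi(h)^{k-1}y)$ is nonzero at some pair $(x,x)$.
For each nonzero $f \in \F[h]$ there is $g \in \F[h]$ with $fg=\pi(h)^{k-1}$, and then $s(fx,agx)=s(gx,afx) \neq 0$.
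Thus $s$ puts the totally singular subspaces $\F[h]x$ and $\F[h]ax$ in duality, and their sum $\F[u]x$ is nondegenerate.

\vskip 2mm
\noindent \textbf{Case 2: $\pi=t \pm 2$.} \\
Replacing $u$ with $-u$ if necessary, we assume that $u$ is unipotent. Then $a$ is the product of $u-\id$ with a unit of $\F[u]$,
so $a$ is nilpotent, say of index $d$, and $\F[u]=\F[a]$. The form $\beta(x,y):=s(x,a^{d-1}y)$ is nonzero.
Whenever $\beta(x,y) \neq 0$, the matrix $\bigl(s(a^ix,a^jy)\bigr)_{0 \leq i,j<d}$ is anti-triangular and invertible.
If $d$ is even, then $\beta$ is symmetric, so we can take $y=x$, and $\F[u]x$ is nondegenerate.

Assume that $d$ is odd, and choose $x,y$ with $\beta(x,y)=1$. We have $s(x,a^ix)=0$ for all even $i$.
If $\F[u]x$ is not totally singular, let $j$ be the greatest integer with $s(x,a^jx) \neq 0$, so that $j$ is odd and $j \leq d-2$.
For $x':=x+c\,a^{d-1-j}y$ we find $\beta(x',y)=1$ and
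$$s(x',a^ix')=s(x,a^ix)+2c\,s(x,a^{d-1+i-j}y) \quad \text{for all odd } i \geq j.$$
With $c:=-\frac{1}{2}s(x,a^jx)$, all these values vanish. Repeating this step, we make $\F[u]x$ totally singular, and then we treat $y$ in the same way.
Now $\F[u]x$ and $\F[u]y$ are $u$-stable, totally singular, of dimension $d$ and in duality. So their sum is nondegenerate, and $u$ induces an exceptional cell on it. \hfill $\square$

\end{document}
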